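\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\OO}{\mathcal O}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\To}{\longrightarrow}
\newcommand{\isoto}{\xrightarrow{\simeq}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{$p$-adic $K$-theory of valuation rings without trace methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kelly--Morrow's Geisser--Levine theorem for valuation rings of characteristic $p$, using neither topological cyclic homology nor the structure theory of the de Rham--Witt complex. It includes an elementary proof of the necessary results of Gabber and Gabber--Ramero on differential forms.
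\end{abstract}

\tableofcontents

\section{Introduction and statements of results}

A valuation ring is a domain whose ideals are totally ordered by inclusion. In characteristic $p$, local uniformisation would present any such ring as a filtered colimit of smooth algebras, and its $p$-adic $K$-theory could then be read off from the work of Geisser--Levine \cite{GL}. Kelly and Morrow \cite[Thm.~1.1]{KM} obtained the expected answer unconditionally. Our purpose is to give a simpler proof of their theorem:

\begin{theorem}[Kelly--Morrow]\label{thm:main}
For every valuation ring $\OO$ of characteristic $p$ and all $n\ge0$, $r\ge1$, the group $K_n(\OO)$ has no $p$-torsion, and the rule $\{a_1,\dots,a_n\}\mapsto\dlog[a_1]\cdots\dlog[a_n]$ determines a natural isomorphism
\[K_n(\OO)/p^r\isoto W_r\Omega^n_{\OO,\log}.\]
\end{theorem}

For a local $\Fp$-algebra $A$, the notation $W_r\Omega^n_{A,\log}$ stands for the subgroup of $W_r\Omega^n_A$ generated by the forms $\dlog[a_1]\cdots\dlog[a_n]$ with $a_i\in A^\times$.

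The original proof and the later one by Kim \cite{Kim} both have three components: the Cartier smoothness of valuation rings, quoted from Gabber--Ramero and Gabber; a calculation of topological cyclic homology through de Rham--Witt theory; and the rigidity theorem of Clausen--Mathew--Morrow \cite{CMM} for the cyclotomic trace. We remove the last two and give a short proof of the first.

Here is the plan. We choose a simplicial resolution $P_\bullet\to\OO$ by ind-smooth local rings which are Henselian along their augmentations. Connective $K$-theory turns this into a colimit diagram, and the smooth case of the theorem describes the mod $p$ $K$-groups of each $P_q$ by differential forms. Two four-term exact sequences and Hensel's lemma then show that the resulting spectral sequence is concentrated in one column. This gives torsion-freeness and the case $r=1$. The case of general $r$ follows by comparison with the fraction field. See Remark \ref{rem:history2} for the origins of these ideas.

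Cartier smoothness is a quick consequence of the following theorem of Gabber \cite[App.~A]{KST}, whose proof is the second contribution of this note:

\begin{theorem}[Gabber]\label{thm:gabber}
Let $\OO$ be a valuation ring of characteristic $p$. Every finite subset of $\OO$ lies in a subring $\OO^p[x_1,\dots,x_d]$ which is free over $\OO^p$ on the monomials $x_1^{e_1}\cdots x_d^{e_d}$, $0\le e_i<p$.
\end{theorem}

We derive this from an explicit weighted average of the roots of a polynomial. The argument treats all valuations at once: rank, ramification and defect play no role. Remark \ref{rem:history1} compares it with earlier work.

Apart from textbook material on valuations, Henselisation, the cotangent complex and group completion, the proof of Theorem \ref{thm:main} quotes only the classical smooth case, namely Cartier's isomorphism and Theorem \ref{thm:smooth}. In \S\ref{ss:complement}, which is not needed for valuation rings, we also recover the extension of the theorem to all Cartier smooth local rings \cite[Thm.~2.1]{KM}.

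\section{Differential forms on valuation rings in characteristic $p$}

In this section we prove Theorem \ref{thm:gabber} and deduce that valuation rings are Cartier smooth. For an $\Fp$-algebra $A$, write $\Omega^n_A=\Omega^n_{A/\Fp}$ and $\LL_A=\LL_{A/\Fp}$, and put $Q^n_A:=\Omega^n_A/d\Omega^{n-1}_A$. The inverse Cartier operator is the natural additive map
\[C^{-1}:\Omega^n_A\To H^n(\Omega^\bullet_A)\subseteq Q^n_A,\qquad b\,dx_1\cdots dx_n\mapsto b^p(x_1\cdots x_n)^{p-1}dx_1\cdots dx_n.\]
Following \cite{KM}, we call $A$ {\em Cartier smooth} if
\begin{enumerate}
\item[(C1)] $\Omega^1_A$ is flat over $A$;
\item[(C2)] $H_i(\LL_A)=0$ for $i>0$;
\item[(C3)] $C^{-1}:\Omega^n_A\to H^n(\Omega^\bullet_A)$ is bijective for every $n$.
\end{enumerate}
By Cartier's theorem these conditions hold for ind-smooth $\Fp$-algebras, that is, filtered colimits of smooth ones. In particular they hold for fields of characteristic $p$.

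\subsection{Inseparable extensions of degree $p$}

Let $E\subseteq L=E(t)$ be fields of characteristic $p$, with $t\notin E$ and $t^p\in E$. Let $\OO_L$ be a valuation ring of $L$ and put $\OO_E:=\OO_L\cap E$. We write the valuation multiplicatively, so that $\OO_L=\{z\in L:|z|\le1\}$, and extend it to an algebraic closure of $L$.

The key point is that $t$ is approximated by elements of $E$ at least as well as by any element of degree less than $p$ over $E$:

\begin{lemma}\label{lem:average}
Let $f\in E[T]$ have degree $m$, where $1\le m<p$, and let $\alpha_1,\dots,\alpha_m$ be its roots, listed with multiplicity. Then there is $a\in E$ such that $|t-a|\le|t-\alpha_j|$ for all $j$.
\end{lemma}
\begin{proof}
No root equals $t$, which has degree $p$ over $E$. Number the roots so that $\rho:=|t-\alpha_1|$ is the least of the $|t-\alpha_j|$, and set
\[w_j:=(t-\alpha_j)^{-p}=(t^p-\alpha_j^p)^{-1}.\]
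Then $|w_j/w_1|\le1$; let $z_j$ be the residue class of $w_j/w_1$. If the power sums $\sum_jz_j^k$ vanished for $k=1,\dots,m$, then Newton's identities (and $m<p$) would give $\prod_j(Z-z_j)=Z^m$, contradicting $z_1=1$. So there is $k\ge1$ with $|\sum_jw_j^k|=|w_1|^k=\rho^{-pk}$. Put
\[a:=\frac{\sum_jw_j^k\alpha_j}{\sum_jw_j^k}.\]
Since $t^p\in E$, the numerator and denominator are traces of elements of the $E$-algebra $E[T]/(f)$, namely of $T(t^p-T^p)^{-k}$ and $(t^p-T^p)^{-k}$. Hence $a\in E$. Finally,
\[|t-a|=\rho^{pk}\,\Big|\sum_jw_j^k(t-\alpha_j)\Big|\le\rho^{pk}\max_j|t-\alpha_j|^{1-pk}=\rho.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:degree_p}
Every finite subset $S\subseteq\OO_L$ is contained in $\OO_E[x]$ for some $x\in\OO_L\setminus E$.
\end{proposition}
\begin{proof}
Enlarging $S$, we may assume that $S\not\subseteq E$. Write each $s\in S$ as $f_s(t)$, with $f_s\in E[T]$ of degree less than $p$. Apply Lemma \ref{lem:average} to each non-constant $f_s$, and let $a$ be the closest to $t$ of the resulting elements of $E$. Put $y:=t-a$ and
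\[M_i:=\OO_L\cap E^\times y^i.\]
As $y^p\in E^\times$, this set depends only on $i\in\ZZ/p$.

We first check that each $s\in S$ is a sum of elements of the $M_i$. This is clear if $s\in E$. Otherwise factor $f_s=c\prod_j(T-\alpha_j)$. Then $|y|\le|t-\alpha_j|$, and hence also $|a-\alpha_j|\le|t-\alpha_j|$, for all $j$. Expand
\[s=c\prod_j\big(y+(a-\alpha_j)\big)=\sum_ic_iy^i,\]
where the $c_i\in E$ are the coefficients of $f_s(a+Y)$. Every term of the expanded product has absolute value at most $|c|\prod_j|t-\alpha_j|=|s|\le1$. So each $c_iy^i$ lies in $\OO_L$, as required.

Among the ideals $M_i\OO_L$ with $i\ne0$ in $\ZZ/p$, let $M_l\OO_L$ be the largest. Since divisibility in $\OO_L$ is total, any element of $M_i$ with $i\neq0$ is then divisible by a single element of $M_l$, and the quotient belongs to $M_{i-l}$. As $l$ generates $\ZZ/p$, after at most $p-1$ such divisions we arrive in $M_0\subseteq\OO_E$. Thus $S$ lies in the $\OO_E$-algebra generated by finitely many elements of $M_l$. Their ratios lie in $E$, so they are all $\OO_E$-multiples of one of them, $x$, of greatest absolute value.
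\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gabber}]
Let $F=\Frac\OO$. A finite subset $S\subseteq\OO$ lies in a field $L$ with $F^p\subseteq L\subseteq F$ and $[L:F^p]=p^d$ finite. We show by induction on $d$ that $S\subseteq\OO^p[x_1,\dots,x_d]$ for some $x_i\in\OO$ such that $L=F^p(x_1,\dots,x_d)$. This suffices, because the $p^d$ monomials in the statement then span $L$ over $F^p$ and so are linearly independent.

For $d=0$ use $\OO\cap F^p=\OO^p$. For $d>0$ choose $F^p\subseteq E\subseteq L$ with $[L:E]=p$. By Proposition \ref{prop:degree_p}, the elements of $S$ are polynomials in some $x_d\in(\OO\cap L)\setminus E$ with coefficients in $\OO\cap E$. Apply the inductive hypothesis to $E$ and these finitely many coefficients.
\end{proof}

\subsection{The cotangent complex and the Cartier isomorphism}

\begin{corollary}[Gabber--Ramero, Gabber]\label{cor:cartier}
A valuation ring $\OO$ of characteristic $p$ is Cartier smooth, and $\Omega^n_\OO\to\Omega^n_{\Frac\OO}$ is injective for all $n$.
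\end{corollary}
\begin{proof}
The subrings in Theorem \ref{thm:gabber} have the form
\[B\cong\OO^p[X_1,\dots,X_d]/(X_1^p-x_1^p,\dots,X_d^p-x_d^p).\]
They are finitely generated over $\OO^p$, so by that theorem they form a filtered system with union $\OO$. In particular $\Omega^\bullet_\OO=\Omega^\bullet_{\OO/\OO^p}=\varinjlim_B\Omega^\bullet_{B/\OO^p}$.

(C1). Each $\Omega^n_{B/\OO^p}$ is free over $B$. Hence $\Omega^n_\OO$ is flat over $\OO$, and so embeds in $\Omega^n_{\Frac\OO}$.

(C2). Each $B$ is a complete intersection over $\OO^p$, whence $H_{i+1}(\LL_{\OO/\OO^p})=\varinjlim_BH_{i+1}(\LL_{B/\OO^p})=0$ for $i>0$. The inclusion $\OO^p\subseteq\OO$ is a local, torsion-free extension of a valuation ring, hence faithfully flat. It is isomorphic to the Frobenius of $\OO$, which lifts to the Frobenius of a simplicial polynomial resolution, and the latter kills $1$-forms. Therefore the first arrow of the transitivity triangle
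\[\LL_{\OO^p}\otimes_{\OO^p}\OO\To\LL_\OO\To\LL_{\OO/\OO^p}\]
is zero. So $H_i(\LL_{\OO^p})\otimes_{\OO^p}\OO$ is a quotient of $H_{i+1}(\LL_{\OO/\OO^p})$, and vanishes for $i>0$. Conclude by faithful flatness and $\OO^p\cong\OO$.

(C3). The complex $\Omega^\bullet_{B/\OO^p}$ is the tensor product over $\OO^p$ of the complexes $\OO^p[x_i]\xrightarrow{d}\OO^p[x_i]\,dx_i$. Each of these is the direct sum of a contractible complex and the free modules on the cocycles $1$ and $x_i^{p-1}dx_i$. Thus $H^n(\Omega^\bullet_{B/\OO^p})$ is generated by the forms $b^p(x_{i_1}\cdots x_{i_n})^{p-1}dx_{i_1}\cdots dx_{i_n}$ with $b\in\OO$, and passing to the colimit shows that $C^{-1}$ is surjective for $\OO$. It is injective because it is so for $\Frac\OO$ and $\Omega^n_\OO\subseteq\Omega^n_{\Frac\OO}$.
\end{proof}

\begin{remark}\label{rem:history1}
Properties (C1) and (C2) for valuation rings were first established in \cite[\S6.5]{GR}. Theorem \ref{thm:gabber} and its degree $p$ case are Gabber's, as is the idea of deducing all of Corollary \ref{cor:cartier} from them. His arguments are presented by Kerz--Strunk--Tamme \cite[App.~A]{KST}, and rest on the structure theory of finite extensions of valued fields and on approximation arguments related to \cite[\S6.3]{GR}. What is offered here is the direct proof of Proposition \ref{prop:degree_p}.

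If $E$ is Henselian, Lemma \ref{lem:average} follows by taking the ordinary mean of the roots of each irreducible factor of $f$, a device familiar from Ax \cite{Ax}. For general $E$ it is close to results of Kuhlmann \cite{Kuhlmann} on approximation in Henselisations. We have not found the weighted mean in the literature.
\end{remark}

\section{$p$-adic $K$-theory of Cartier smooth local rings}

We now prove Theorem \ref{thm:main}. Until the last step the argument applies to any Cartier smooth local $\Fp$-algebra $A$, and we fix one for the whole section. For any $\Fp$-algebra $R$, define $\nu^n(R)$ and $\tilde\nu^n(R)$ by the exact sequence
\begin{equation}\label{eq:AS}
0\To\nu^n(R)\To\Omega^n_R\xrightarrow{1-C^{-1}}Q^n_R\To\tilde\nu^n(R)\To0.
\end{equation}
We use the smooth case in the following form.

\begin{theorem}[Geisser--Levine, Bloch--Kato--Gabber]\label{thm:smooth}
Let $R$ be an ind-smooth local $\Fp$-algebra. Then $K_n(R)$ has no $p$-torsion, and for each $r\ge1$ there is an isomorphism $K_n(R)/p^r\isoto W_r\Omega^n_{R,\log}$ taking symbols to the corresponding $\dlog$ forms. For $r=1$ its target equals $\nu^n(R)$.
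\end{theorem}

For local rings of smooth $\Fp$-schemes this results from \cite{GL,BK}; see \cite[Thms.~1.2 \& 5.1]{Morrow} for a formulation allowing finite residue fields, and \cite[Thm.~0.2.4.2]{Illusie79} for the comparison with $\nu^n$. The general case follows by filtered colimits. Note that symbols generate $K_n(R)/p^r$, so the isomorphism is natural in $R$.

\subsection{Differential forms on a Henselian resolution}

Call a surjection of rings {\em Henselian} if its source is Henselian along its kernel. The forgetful functor from Henselian surjections of $\Fp$-algebras $R\to A$ to surjections of sets $S\to A$ has a left adjoint: it sends $S$ to the Henselisation of the polynomial ring $\Fp[S]$ along the kernel of $\Fp[S]\to A$. Let
\[P_\bullet\To A\]
be the bar resolution of $A$ for this adjunction. Each $P_q$ is ind-smooth, and each $P_q\to A$ is a Henselian surjection. Its kernel $I_q$ lies in the Jacobson radical, so $P_q$ is local. As for any bar resolution, the underlying augmented simplicial set has an extra degeneracy \cite[\S8.6]{Weibel}. Hence $P_\bullet\to A$ is a weak equivalence and $I_\bullet$ is contractible.

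We say that a functor $\mathcal F$ from $\Fp$-algebras to abelian groups is {\em resolved} if the complex
\[\cdots\To\mathcal F(P_1)\To\mathcal F(P_0)\To\mathcal F(A)\To0\]
is exact. The long exact homology sequence gives the following principle:
\begin{itemize}
\item[$(*)$] If a sequence of functors $0\to\mathcal F_1\to\cdots\to\mathcal F_k\to0$ is exact on $A$ and on every $P_q$, and all its terms but one are resolved, then so is the remaining term.
\end{itemize}

\begin{lemma}\label{lem:rigid}
A Henselian surjection of $\Fp$-algebras $R\to R/I$ induces an isomorphism $\tilde\nu^n(R)\isoto\tilde\nu^n(R/I)$.
\end{lemma}
\begin{proof}
The map $\Omega^\bullet_R\to\Omega^\bullet_{R/I}$ is surjective, so it is enough to show that the kernel of $Q^n_R\to Q^n_{R/I}$ lies in the image of $1-C^{-1}$. This kernel is the image of $I\Omega^n_R+dI\wedge\Omega^{n-1}_R$. Since $da\wedge\eta=-a\,d\eta$ in $Q^n_R$, it is generated by the forms $a\,dx_1\cdots dx_n$ with $a\in I$. The equation
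\[b-(x_1\cdots x_n)^{p-1}b^p=a\]
in the unknown $b$ is \'etale over $R$ and has the solution $b=0$ modulo $I$. It therefore has a solution $b\in R$ \cite[Tag 09XI]{Stacks}, and then $(1-C^{-1})(b\,dx_1\cdots dx_n)=a\,dx_1\cdots dx_n$.
\end{proof}

\begin{proposition}\label{prop:forms}
The functors $\Omega^n$, $Q^n$ and $\nu^n$ are resolved for all $n\ge0$.
\end{proposition}
\begin{proof}
For $\Omega^n$ this is standard. Since the $P_q$ are ind-smooth, the termwise flat simplicial $A$-module $N_\bullet:=\Omega^1_{P_\bullet}\otimes_{P_\bullet}A$ computes $\LL_A$ \cite[II.1.2]{Illusie71}. By (C1) and (C2), $N_\bullet\to\Omega^1_A$ is a weak equivalence of termwise flat modules, so $\bigwedge^nN_\bullet\to\Omega^n_A$ is a weak equivalence \cite[I.4.2.2]{Illusie71}. So is $\Omega^n_{P_\bullet}\to\Omega^n_{P_\bullet}\otimes_{P_\bullet}A=\bigwedge^nN_\bullet$, because $\Omega^n_{P_\bullet}$ is termwise flat over $P_\bullet$ \cite[I.3.3.2]{Illusie71}.

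By (C3), the sequence
\[0\To\Omega^n\xrightarrow{C^{-1}}Q^n\xrightarrow{\ d\ }\Omega^{n+1}\To Q^{n+1}\To0\]
is exact on $A$ and on every $P_q$. Starting from $Q^0=\Omega^0$, induction and $(*)$ show that each $Q^n$ is resolved.

By Lemma \ref{lem:rigid} the simplicial group $\tilde\nu^n(P_\bullet)$ is constant with value $\tilde\nu^n(A)$, so $\tilde\nu^n$ is resolved. Applying $(*)$ to \eqref{eq:AS} shows that $\nu^n$ is resolved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} via simplicial descent}

Let $K(-)$ denote the connective $K$-theory spectrum.

\begin{lemma}\label{lem:K}
The map $|K(P_\bullet)|\to K(A)$ is an equivalence.
\end{lemma}
\begin{proof}
A matrix over $P_q$ is invertible if and only if its image over $A$ is. Hence $\GL_m(P_\bullet)\to\GL_m(A)$ is surjective, and its kernel $1+\mathrm{Mat}_m(I_\bullet)$ is isomorphic as a simplicial set to the contractible $I_\bullet^{m^2}$. It follows that $|B\GL_m(P_\bullet)|\simeq B\GL_m(A)$ for every $m$.

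For a local ring $R$, the spectrum $K(R)$ is naturally the group completion of the $E_\infty$-monoid $\coprod_mB\GL_m(R)$. Geometric realisations of $E_\infty$-monoids are computed on underlying spaces, and group completion, viewed as a functor to spectra, preserves colimits. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:K}
Let $n\ge0$ and $r\ge1$.
\begin{enumerate}
\item $K_n(A)$ has no $p$-torsion.
\item $K_n(A)/p^r$ is generated by symbols, and there is a surjection $\dlog_r:K_n(A)/p^r\to W_r\Omega^n_{A,\log}$ taking symbols to the corresponding $\dlog$ forms.
\item $\dlog_1$ is an isomorphism onto $\nu^n(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:K} provides a first quadrant spectral sequence
\[E^1_{q,n}=K_n(P_q;\ZZ/p)\ \Longrightarrow\ K_{n+q}(A;\ZZ/p).\]
By Theorem \ref{thm:smooth} we have $E^1_{q,n}=K_n(P_q)/p=\nu^n(P_q)$, so $E^2_{q,n}=0$ for $q>0$ by Proposition \ref{prop:forms}. Therefore the complex
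\[\cdots\To K_n(P_1)/p\To K_n(P_0)/p\To K_n(A;\ZZ/p)\To0\]
is exact. Its last non-zero map factors through the left term of the exact sequence
\[0\To K_n(A)/p\To K_n(A;\ZZ/p)\To K_{n-1}(A)[p]\To0.\]
So the right term vanishes for every $n$, which proves (i), and the functor $K_n(-)/p$ is resolved.

By torsion-freeness, the sequences $0\to K_n/p^{r-1}\xrightarrow{p}K_n/p^r\to K_n/p\to0$ are exact on $A$ and on every $P_q$. Induction and $(*)$ show that $K_n(-)/p^r$ is resolved for all $r$. In particular $K_n(A)/p^r$ is a quotient of $K_n(P_0)/p^r$, and so is generated by symbols. We define $\dlog_r$ as the composite
\[K_n(A)/p^r\cong H_0\big(K_n(P_\bullet)/p^r\big)\cong H_0\big(W_r\Omega^n_{P_\bullet,\log}\big)\To W_r\Omega^n_{A,\log}.\]
Units of $A$ lift to units of $P_0$, so this map has the stated effect on symbols and is surjective. This proves (ii). For $r=1$ we have $H_0(\nu^n(P_\bullet))=\nu^n(A)$ by Proposition \ref{prop:forms}, which proves (iii).
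\end{proof}

Since symbols generate its source, $\dlog_r$ is natural in $A$, is compatible with restriction in $r$, and agrees with the map of Theorem \ref{thm:smooth} when $A$ is ind-smooth.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:cartier}, Proposition \ref{prop:K} applies to $A=\OO$. It remains only to show that $\dlog_r$ is injective.

Let $F=\Frac\OO$. The composite $K_n(\OO)/p\xrightarrow{\dlog_1}\Omega^n_\OO\to\Omega^n_F$ is injective and factors through $K_n(F)/p$. Hence $K_n(\OO)/p\to K_n(F)/p$ is injective. It follows by induction on $r$ that $K_n(\OO)/p^r\to K_n(F)/p^r$ is injective. Indeed, if $z\in K_n(\OO)$ becomes divisible by $p^r$ in $K_n(F)$, then $z=pz'$ for some $z'\in K_n(\OO)$, and $z'$ becomes divisible by $p^{r-1}$ because $K_n(F)$ has no $p$-torsion. Finally, the injection
\[K_n(\OO)/p^r\hookrightarrow K_n(F)/p^r\isoto W_r\Omega^n_{F,\log}\]
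factors through $\dlog_r:K_n(\OO)/p^r\to W_r\Omega^n_{\OO,\log}$, which is therefore injective.
\end{proof}

\begin{remark}\label{rem:history2}
The ingredients of this section have the following precedents.
\begin{enumerate}
\item Lemma \ref{lem:K} is a concrete case of Bhatt--Lurie's observation that connective $K$-theory is left Kan extended from smooth algebras \cite[App.~A]{EHKSY}. Lemma \ref{lem:rigid} is an elementary lemma from \cite{CMM}, independent of the main theorem there. The treatment of $\Omega^n$ and $Q^n$ in Proposition \ref{prop:forms} condenses arguments from \cite[\S2.1]{KM} and \cite[\S3]{KST}.
\item The closest work in method is that of L\"uders--Morrow \cite[\S5.1]{LM}. They prove the analogue of Theorem \ref{thm:main} for improved Milnor $K$-theory by left Kan extension from smooth algebras, using syntomic cohomology and its rigidity \cite{AMMN}. Elmanto--Morrow \cite{EM} filter connective $K$-theory by left Kan extending motivic cohomology. Our spectral sequence is a mod $p$ form of that filtration, and Proposition \ref{prop:forms} computes its terms without syntomic cohomology.
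\item The maps to the fraction field are also used in \cite[\S3]{KST}, there to study de Rham--Witt groups. The same section bounds mod $p$ topological cyclic homology without derived de Rham--Witt theory. Working modulo $p$ is enough for us because torsion-freeness lets the induction on $r$ take place in $K$-theory itself.
\end{enumerate}
\end{remark}

\subsection{A complement for general Cartier smooth rings}\label{ss:complement}

For an arbitrary Cartier smooth local ring, the comparison with the fraction field can be replaced by Illusie's description of the de Rham--Witt groups of smooth algebras, in the spirit of \cite[\S2.1]{KM} and \cite[\S3]{KST}. Together with Proposition \ref{prop:K}, the next result recovers \cite[Thm.~2.1]{KM}.

\begin{proposition}
For every Cartier smooth local $\Fp$-algebra $A$, the map $\dlog_r$ is injective.
\end{proposition}
\begin{proof}
On ind-smooth algebras there are natural subgroups $B_j\Omega^m\subseteq Z_j\Omega^m\subseteq Z_0\Omega^m=\Omega^m$, natural isomorphisms $C^{-j}:\Omega^m\isoto Z_j\Omega^m/B_j\Omega^m$ and $Z_j\Omega^m/Z_{j+1}\Omega^m\cong d\Omega^m$, and natural exact sequences
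\[0\To\Omega^n/B_j\Omega^n\xrightarrow{V^j}\ker\big(W_{j+1}\Omega^n\twoheadrightarrow W_j\Omega^n\big)\To\Omega^{n-1}/Z_j\Omega^{n-1}\To0\]
\cite[0.2.2 \& Cor.~I.3.9]{Illusie79}. Thus $\iota:=V^{r-1}C^{-(r-1)}:\Omega^n\to W_r\Omega^n$ is injective, and its cokernel has a finite natural filtration whose graded pieces are among $\Omega^n$, $d\Omega^n$ and $d\Omega^{n-1}$. These functors are resolved, by Proposition \ref{prop:forms} and $(*)$. Hence the cokernel, evaluated on $P_\bullet$, has $H_1=0$, and $\iota$ induces an injection $\Omega^n_A\to H_0(W_r\Omega^n_{P_\bullet})$.

The target is $W_r\Omega^n_A$. Indeed, the kernel of the surjection $W_r\Omega^\bullet_{P_0}\to W_r\Omega^\bullet_A$ is the differential graded ideal generated by $W_r(I_0)$ \cite[Lem.~2.4]{GH}, and the boundaries $\partial_0(\ker\partial_1)$ form a differential graded ideal containing $W_r(I_0)$.

Logarithmic forms are fixed by $C^{-1}$ and by the de Rham--Witt Frobenius, so checking on symbols gives $\iota(\dlog_1y)=p^{r-1}\dlog_ry$ for $y\in K_n(A)$. Now suppose that $z\in K_n(A)$ has $\dlog_rz=0$. By induction on $r$ we can write $z=p^{r-1}y$. Then $\iota(\dlog_1y)=0$, so $y\in pK_n(A)$ by Proposition \ref{prop:K}(iii), and $z\in p^rK_n(A)$.
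\end{proof}

\end{document}
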